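# Energy densities on Sierpinski gaskets of every dimension are discontinuous everywhere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hino, Inui and Nitta proved that the energy density of a nonconstant harmonic function on the $N$-dimensional Sierpinski gasket is discontinuous almost everywhere. They asked whether the exceptional set can be removed when $N\ge3$. We show that it can: on every nonempty open set, the essential range of the density is the whole interval $[0,\mathcal E(h,h)/(N+1)]$. The proof determines the orbit closures of the harmonic extension matrices by induction on the dimension. We also show that the continuity of the density along edges fails on all faces of higher dimension. Finally, we extend both the discontinuity theorem and the sharp Hölder theorem on edges from harmonic functions to the domain of the Laplacian.

## 1. Introduction

### Setting

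Let $N\ge2$, $n=N+1$ and $S=\{1,\dots,n\}$. Let $p_1,\dots,p_n$ be the vertices of a regular simplex and put $\psi_i(x)=(x+p_i)/2$. The gasket $K$ is the attractor of these maps. For a word $w=w_1\cdots w_m$ put $\psi_w=\psi_{w_1}\circ\cdots\circ\psi_{w_m}$. The sets $K_w=\psi_w(K)$ are the *cells*, and the points $\psi_w(p_i)$ form the set $V_*$ of *vertices*.

An infinite word $\omega$ is an *address* of $x$ if $x\in K_{\omega|m}$ for all $m$, where $\omega|m$ is the prefix of length $m$. Every point has one address, except that each vertex other than the $p_i$ has two, of the form $wij^\infty$ and $wji^\infty$.

For $\emptyset\ne I\subset S$, let $K^I$ be the attractor of $\{\psi_i\}_{i\in I}$. A set $\psi_v(K^I)$ is a *face of dimension* $|I|-1$. The one-dimensional faces are line segments, called *edges*.

Let $(\mathcal E,\mathcal F)$ be the standard Dirichlet form and $\nu_f$ the energy measure of $f\in\mathcal F$, normalized as in [HIN]. Let $h_k$ be the harmonic function with $h_k(p_i)=\delta_{ki}$. The Kusuoka measure and the energy density of $f$ are
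$$\nu=\sum_{k\in S}\nu_{h_k},\qquad \Gamma(f)=\frac{d\nu_f}{d\nu}.$$
The *canonical trace* of the density at $x$ is
$$\delta_f(x)=\lim_{m\to\infty}\frac{\nu_f(K_{\omega|m})}{\nu(K_{\omega|m})},$$
whenever this limit exists and is the same for all addresses $\omega$ of $x$.

Put $H=\{u\in\mathbb R^n:\sum_i u_i=0\}$. Let $u_f\in H$ be the orthogonal projection of $(f(p_i))_{i\in S}$ onto $H$. *Kusuoka's matrix* is the measurable field $Z$ of positive semidefinite operators on $H$, of trace one, such that
$$\Gamma(h)=\langle u_h,Zu_h\rangle\quad\nu\text{-a.e., for every harmonic }h.$$
The *essential range* of a function on a set $O$ is the support of the image of $\nu|_O$ under that function.

### Previously known results

Let $h$ be harmonic and nonconstant.

* For $N=2$, Bell, Ho and Strichartz [BHS, Theorem 3.5] computed the infimum and supremum of $\Gamma(h)$ on every cell. Their result implies that every version of $\Gamma(h)$ is discontinuous everywhere. They obtain the supremum from the infimum for the orthogonal harmonic function, which requires $\dim H=2$.
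* For all $N$, Hino [H, Theorem 5.6] proved that $\Gamma(h)>0$ a.e.
* For all $N$, Hino, Inui and Nitta [HIN, Theorem 2.1] proved that every version of $\Gamma(h)$ is discontinuous at every point outside a $\nu$-null set. For $N\ge3$ they had no lower bound on the essential supremum that is uniform over cells. They left open whether the null set can be removed [HIN, Remark 5.3].
* The same authors proved that $\delta_h$ exists on every edge and is Hölder continuous there, with the optimal exponent [HIN, Theorems 2.2 and 2.4]
$$\gamma_N=\log_2\frac{\kappa}{\kappa-1},\qquad \kappa=\frac{1+\sqrt{4N+5}}2 .$$

I know of no later progress on the open question. The subsequent paper [Ts] concerns integrability of the densities $d\nu_h/d\nu_g$ for $N=2$.

### New results

The main theorem answers the question in a strong form.

**Theorem A.** *Let $N\ge2$, let $O\subset K$ be nonempty and open, and let $h$ be a nonconstant harmonic function.*

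1. *The essential range of $Z$ on $O$ is the set of all rank-one orthogonal projections of $H$.*
2. *The essential range of $\Gamma(h)$ on $O$ is $[0,|u_h|^2]$, where $|u_h|^2=\mathcal E(h,h)/n$. The values of $\delta_h$ on $O\cap V_*$ are dense in the same interval.*
3. *Every version of $\Gamma(h)$ is discontinuous at **every** point of $K$, with oscillation at least $|u_h|^2$.*
4. *The map $t\mapsto\nu(O\cap\{\Gamma(h)\le t\})$ is a homeomorphism of $[0,|u_h|^2]$ onto $[0,\nu(O)]$.*

The next theorem treats the dimensions between edges and cells.

**Theorem B.** *Let $F=\psi_v(K^I)$ be a face of dimension $d$, with $2\le d<N$. Let $h$ be harmonic and nonconstant on $F$.*

1. *For each $x\in F$, the cluster set $\bigcap_{\varepsilon>0}\overline{\delta_h(F\cap V_*\cap B(x,\varepsilon))}$ is an interval $[0,R(x)]$.*
2. *The set $\{R=0\}$ is contained in a single point or in a union of at most $d+1$ faces of dimension less than $d$. It is empty if the numbers $h(\psi_vp_i)-\frac1n\sum_{k\in S}h(\psi_vp_k)$, $i\in I$, include a positive one and a negative one.*
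3. *For every such $F$, there is such an $h$ with $\{R=0\}\neq\emptyset$.*

So exceptional points do occur on every face of intermediate dimension, although they do not occur on $K$ itself.

Let $\mu$ be the normalized Hausdorff measure on $K$, and let $\mathcal F_0$ consist of the functions in $\mathcal F$ that vanish at $p_1,\dots,p_n$. For $2\le q\le\infty$, let $\mathcal D_q$ be the space of $f\in\mathcal F$ for which there is $\Delta f\in L^q(\mu)$ with
$$\mathcal E(f,\varphi)=-\int\varphi\,\Delta f\,d\mu\qquad(\varphi\in\mathcal F_0).$$
The space $\mathcal D_2$ contains the domains of the Dirichlet and Neumann Laplacians. The space $\mathcal D_\infty$ contains their eigenfunctions and all harmonic functions.

**Theorem C.** *Let $N\ge2$, $2\le q\le\infty$ and $f\in\mathcal D_q$.*

1. *The trace $\delta_f$ exists on every edge. It is $\gamma$-Hölder there for every $\gamma>0$ with*
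$$\gamma\le\gamma_N\quad\text{and}\quad\gamma<\log_2(\kappa\, n^{-1/q}).$$
*Such $\gamma$ always exist. The optimal exponent $\gamma_N$ is allowed when $q>\log n/\log(\kappa-1)$, and in particular when $\Delta f$ is bounded.*
2. *On every cell, the essential range of $\Gamma(f)$ is the closure of the set of values of $\delta_f$ on the edges in that cell. It is an interval $[0,R]$ or $[0,\infty)$.*
3. *There is a set of full $\nu_f$-measure at each point of which every version of $\Gamma(f)$ is discontinuous. In particular, no nonconstant $f\in\mathcal D_2$ has a continuous energy density.*

In part 3 one cannot ask for discontinuity everywhere, since $f$ may be constant on a cell.

The main new ingredient is Proposition 2 below. Our proofs do not use the main theorems of [BHS], [H] or [HIN]; only the optimality of $\gamma_N$ is quoted from [HIN].

## 2. Preliminaries

We use the following standard facts; see [Ki], [Ku] and [HIN, Section 2]. Put $r=n/(n+2)$.

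**(P1)** A continuous $f$ lies in $\mathcal F$ if and only if all $f\circ\psi_w$ with $|w|=m$ do, and
$$\mathcal E(f,g)=r^{-m}\sum_{|w|=m}\mathcal E(f\circ\psi_w,g\circ\psi_w).$$
Only constants have zero energy, and $\|\varphi\|_\infty^2\le C\,\mathcal E(\varphi,\varphi)$ for $\varphi\in\mathcal F_0$.

**(P2)** If $h$ is harmonic, so is $h\circ\psi_w$, and $\mathcal E(h,g)=n\langle u_h,u_g\rangle$ for all $g\in\mathcal F$. For $i\ne j$,
$$h(\psi_ip_j)=\frac{h(p_i)+h(p_j)+\sum_kh(p_k)}{n+2}.$$

**(P3)** The measure $\nu_f$ has no atoms, $\nu_f\ll\nu$, and $\nu_f(K)=2\mathcal E(f,f)$. For Borel $A\subset K$ we have $\nu_f(\psi_wA)=r^{-|w|}\nu_{f\circ\psi_w}(A)$. Also $|\sqrt{\Gamma(f)}-\sqrt{\Gamma(g)}|\le\sqrt{\Gamma(f-g)}$ a.e.

**(P4)** (Kusuoka [Ku].) The matrix $Z$ has rank one $\nu$-a.e.

Distinct cells of the same level meet in $\nu$-null sets. By martingale convergence, the averages of an $L^1(\nu)$ function over shrinking cells therefore converge to it a.e.

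Let $b_i=e_i-\frac1n\mathbf 1\in H$, so that $\langle u,b_i\rangle=u_i$ for $u\in H$. Any $n-1$ of the $b_i$ are linearly independent. Define symmetric operators on $H$ by
$$T_ku=u+n\langle u,b_k\rangle b_k .$$
Then $T_k$ is the identity on $b_k^\perp$, and
$$T_kb_k=nb_k,\qquad T_kb_j=b_j-b_k\quad(j\ne k).\tag{1}$$
In particular $T_k$ is invertible. By (P2), $u_{h\circ\psi_k}=(n+2)^{-1}T_ku_h$ for harmonic $h$.

Put $T_w=T_{w_1}\cdots T_{w_m}$ and $c_m=2n\,(n(n+2))^{-m}$. Write $\|\cdot\|$ for the Hilbert–Schmidt norm. Then (P2) and (P3) give
$$\nu_h(K_w)=c_{|w|}\,|T_w^{\mathsf T}u_h|^2,\qquad \nu(K_w)=c_{|w|}\|T_w\|^2=c_{|w|}\sum_{i\in S}|T_wb_i|^2.\tag{2}$$
So the average of $Z$ over $K_w$ is $Z_w=T_wT_w^{\mathsf T}/\|T_w\|^2$.

Let $\Pi(\xi)$ be the orthogonal projection onto $\mathbb R\xi$. Since $n^{-l}T_i^l\to\Pi(b_i)$ as $l\to\infty$,
$$\lim_{l\to\infty}Z_{wi^l}=\Pi(T_wb_i),\qquad \delta_h(\psi_wp_i)=\frac{\langle u_h,T_wb_i\rangle^2}{|T_wb_i|^2}.\tag{3}$$
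The two addresses of a vertex give the same value because $T_ib_j=-T_jb_i$.

We need one elementary recursion. Given $t\ge2$ and two letters $i\neq j$, define positive numbers for words $w$ in $\{i,j\}$ by
$$\alpha_\emptyset=\beta_\emptyset=1,\qquad \alpha_{wi}=t\alpha_w,\qquad \beta_{wj}=t\beta_w,\qquad \beta_{wi}=\alpha_{wj}=\alpha_w+\beta_w.\tag{4}$$

**Lemma 1.** *We have $1/(t-1)\le\beta_w/\alpha_w\le t-1$ for all $w$. If $t=n$, then*
$$\phi_w:=\max(\alpha_w,\beta_w)+\kappa\min(\alpha_w,\beta_w)$$
*satisfies $\phi_{wk}\ge\kappa\phi_w$ for $k=i,j$.*

*Proof.* By symmetry it suffices to consider appending $i$. If the ratio bound holds for $w$, then
$$\beta_{wi}/\alpha_{wi}=(1+\beta_w/\alpha_w)/t\in[1/(t-1),1].$$
This proves the bound by induction, and shows that $\beta_{wi}\le\alpha_{wi}$. For $t=n$, the identity $\kappa^2=\kappa+n$ gives
$$\phi_{wi}=n\alpha_w+\kappa(\alpha_w+\beta_w)=\kappa(\kappa\alpha_w+\beta_w)\ge\kappa\phi_w.\qquad\square$$

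## 3. The orbit closure

By (3), we need to find the closure of the set of directions $T_wb_i$. To make an induction possible, we let the eigenvalue in (1) vary independently of the number of letters.

Let $I$ be a finite set with $|I|\ge2$, and let $t\ge|I|$. For $k\in I$ and $a\in\mathbb R^I$ put
$$\ell_k(a)=ta_k-\sum_{j\in I}a_j,\qquad M_ka=a+\ell_k(a)e_k .$$
Thus $M_k$ changes only the $k$th coordinate, replacing it by $ta_k-\sum_{j\ne k}a_j$. Equivalently,
$$M_ke_k=te_k,\qquad M_ke_j=e_j-e_k\quad(j\ne k).\tag{5}$$
Put $M_w=M_{w_1}\cdots M_{w_m}$, and let $\Lambda(I,t)$ be the closure of $\bigcup_{w,i}\mathbb R\,M_we_i$, over all words $w$ in $I$ and all $i\in I$. This is the smallest closed set that contains all $e_i$ and is invariant under real scalars and under all $M_k$. By symmetry, it is also invariant under permutations of the coordinates.

**Proposition 2.** *For all $t\ge|I|\ge2$,*
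$$\Lambda(I,t)=X_I:=\{a\in\mathbb R^I:\ \min_i a_i\le0\le\max_i a_i\}.$$

*Proof.* Write $\Lambda=\Lambda(I,t)$. The set $X_I$ is closed, is invariant under scalars and contains each $e_i$. If all coordinates of $M_ka$ are positive, then $a_j>0$ for $j\ne k$, and $ta_k>\sum_{j\ne k}a_j>0$. The same holds with signs reversed. Hence $M_kX_I\subset X_I$, and so $\Lambda\subset X_I$. We prove the reverse inclusion in three steps.

**Step 1: $\Lambda$ contains the segment $[e_i,-e_j]$ whenever $i\ne j$.**

For words $w$ in $\{i,j\}$, put $A_w=M_we_i/\alpha_w$ and $B_w=-M_we_j/\beta_w$. These points lie in $\Lambda$. By (4) and (5),
$$A_{wi}=A_w,\qquad B_{wj}=B_w,\qquad B_{wi}=A_{wj}=\frac{\alpha_wA_w+\beta_wB_w}{\alpha_w+\beta_w}.$$
So the segments $[A_w,B_w]$ with $|w|=m$ subdivide $[e_i,-e_j]$. By Lemma 1, each has at most $1-1/t$ times the length of its parent. Their endpoints are therefore dense in $[e_i,-e_j]$. This proves Step 1, and with it the proposition for $|I|=2$.

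**Step 2: a short transversal segment produces a whole line.** *Suppose that $\ell_k(z)=0$, that $\ell_k(y)\ne0$, and that $z+\varepsilon y\in\Lambda$ for all small $|\varepsilon|$. Then $z+\mathbb Re_k\subset\Lambda$.*

Indeed, $M_kz=z$ and $M_k^ly=y+\frac{t^l-1}{t-1}\ell_k(y)e_k$. For any $s\in\mathbb R$, the points $M_k^l(z+st^{-l}y)$ lie in $\Lambda$ for large $l$, and they converge to $z+\frac{s\,\ell_k(y)}{t-1}e_k$.

**Step 3: induction on $|I|$.**

Let $|I|\ge3$. Fix $o\in I$, put $J=I\setminus\{o\}$, and regard $\mathbb R^J$ as a coordinate subspace of $\mathbb R^I$. Consider the lines parallel to $e_o$ that lie entirely in $\Lambda$:
$$\Lambda'=\{c\in\mathbb R^J:\ c+\mathbb Re_o\subset\Lambda\}.$$
This set is closed and invariant under nonzero scalars. Let $M'_k$, $k\in J$, be the operators associated with the pair $(J,t-1)$. Note that $t-1\ge|J|\ge2$.

*The set $\Lambda'$ is invariant under each $M'_k$.* Let $c\in\Lambda'$ and put
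$$s=tc_k-\sum_{j\in J}c_j=(t-1)c_k-\sum_{j\in J\setminus\{k\}}c_j=(M'_kc)_k .$$
The point $z=c+se_o$ satisfies $\ell_k(z)=0$. Moreover $z+\mathbb Re_o\subset\Lambda$ and $\ell_k(e_o)=-1$. Step 2 gives $z+\mathbb Re_k\subset\Lambda$.

Now exchange the coordinates $o$ and $k$. We get a line in $\Lambda$ on which coordinate $o$ is free, coordinate $k$ equals $s$, and every other coordinate $j$ equals $c_j$. This line is $M'_kc+\mathbb Re_o$. Hence $M'_kc\in\Lambda'$.

*The set $\Lambda'$ contains $e_i$ for each $i\in J$.* Choose $j\in J\setminus\{i\}$. By Step 1, we may apply Step 2 with $k=o$, $z=e_i-e_j$ and $y=e_i$. This gives $e_i-e_j\in\Lambda'$. By the invariance just proved, $\Lambda'$ contains
$$\lim_{l\to\infty}(t-1)^{-l}(M'_i)^l(e_i-e_j)=\frac{t-1}{t-2}\,e_i .$$

It follows that $\Lambda'\supset\Lambda(J,t-1)$, and the latter equals $X_J$ by induction.

Finally, let $a\in X_I$. Choose $i\ne j$ with $a_i\le0\le a_j$, and then choose $o\notin\{i,j\}$. The restriction of $a$ to $I\setminus\{o\}$ lies in $X_{I\setminus\{o\}}$. Therefore $a\in\Lambda$. $\square$

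**Corollary 3.** *For every word $v$, the lines $\mathbb R\,T_{vw}b_i$, with $w$ a word and $i\in S$, are dense in the projective space of $H$.*

*Proof.* Take $I=S$ and $t=n$, and put $\pi a=\sum_ia_ib_i$. By (1) and (5), $\pi M_we_i=T_wb_i$. We have $H\subset X_S$, and $\pi$ is the identity on $H$. So Proposition 2 proves the case $v=\emptyset$. The general case follows by applying the invertible map $T_v$. $\square$

## 4. Proof of Theorem A

**Part 1.** By (P4), the essential range consists of rank-one projections. Conversely, let $\xi\in H$ be a unit vector and let $\varepsilon>0$. Choose a cell $K_v\subset O$. By Corollary 3 and (3), some cell $K_w\subset K_v$ satisfies $\langle\xi,Z_w\xi\rangle>1-\varepsilon$. Since $Z_w$ is the average of $Z$ over $K_w$, we have $\langle\xi,Z\xi\rangle>1-\varepsilon$ on a subset of $K_w$ of positive measure. On that subset,
$$\|Z-\Pi(\xi)\|^2\le2-2\langle\xi,Z\xi\rangle<2\varepsilon .$$

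**Parts 2 and 3.** Since $\dim H\ge2$, the numbers $\langle u_h,\xi\rangle^2$ with $|\xi|=1$ fill $[0,|u_h|^2]$. The first assertion of part 2 now follows from part 1, and the second from Corollary 3 and (3). Applying part 2 to every neighbourhood of a point gives part 3.

**Part 4.** Strict monotonicity follows from part 2. It remains to show that every level set of $\Gamma(h)$ is null. We have $\Gamma(h)-t=\operatorname{tr}(QZ)$ with $Q=u_hu_h^{\mathsf T}-t\,\mathrm{Id}\ne0$. So it suffices to prove that $E=\{\operatorname{tr}(QZ)=0\}$ is null for every symmetric $Q\ne0$. We use a blow-up argument in the spirit of [H].

Suppose $\nu(E)>0$. Then there is a sequence of words $w$ along which $\nu(K_w\setminus E)/\nu(K_w)\to0$. Put
$$G_w=\frac{T_w^{\mathsf T}T_w}{\|T_w\|^2},\qquad Q_w=\frac{T_w^{\mathsf T}QT_w}{\|T_w^{\mathsf T}QT_w\|}.$$
By (P3), for Borel sets $A$,
$$\int_{\psi_wA}Z\,d\nu=(n(n+2))^{-|w|}\int_AT_wZT_w^{\mathsf T}\,d\nu .$$
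Taking traces and using (2) gives
$$\frac{\nu(\psi_wA)}{\nu(K_w)}=\frac1{2n}\int_A\operatorname{tr}(G_wZ)\,d\nu .$$
These two identities show that $Z\circ\psi_w$ is a.e. a positive multiple of $T_wZT_w^{\mathsf T}$. Hence $\psi_w^{-1}(E\cap K_w)=\{\operatorname{tr}(Q_wZ)=0\}$ up to a null set. Since $|\operatorname{tr}(Q_wZ)|\le1$, we obtain
$$\int_K|\operatorname{tr}(Q_wZ)|\operatorname{tr}(G_wZ)\,d\nu\le2n\,\frac{\nu(K_w\setminus E)}{\nu(K_w)}\longrightarrow0 .$$
Along a subsequence, $Q_w\to Q'$ and $G_w\to G'$. Both limits are symmetric, with $\|Q'\|=1$ and $\operatorname{tr}G'=1$, and $\operatorname{tr}(Q'Z)\operatorname{tr}(G'Z)=0$ a.e. By part 1,
$$\langle\xi,Q'\xi\rangle\langle\xi,G'\xi\rangle=0\qquad\text{for all }\xi\in H.$$
A product of two nonzero polynomials cannot vanish identically, so this is a contradiction. $\square$

**Remark.** Part 1 also shows that the signed measure $\operatorname{tr}(QZ)\,\nu$ is nonnegative on some nonempty open set only if $Q$ is positive semidefinite. This extends the description of positive energy measures in [BHS, Section 4] to all $N$. For example, if $g,h$ are harmonic and $\nu_h\le C\nu_g$ on some nonempty open set, then $h=ag+b$ for constants $a,b$.

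## 5. Proof of Theorem B

In this section $w$ ranges over words in $I$, and $M_k$ is defined with $t=n$. Put $F_w=\psi_{vw}(K^I)$ and
$$L_wa=\sum_{i\in I}a_iT_{vw}b_i,\qquad Y_w=L_wX_I,\qquad \rho(\xi)=\frac{\langle u_h,\xi\rangle^2}{|\xi|^2}.$$
We have $L_{wk}=L_wM_k$. Since $I\ne S$, every $L_w$ is an isomorphism of $\mathbb R^I$ onto one fixed subspace $W\subset H$ of dimension $d+1$. The sets $Y_w$ are closed and satisfy $Y_{wk}\subset Y_w$. By (3) and Proposition 2,
$$\overline{\delta_h(F_w\cap V_*)}=\rho(Y_w\setminus\{0\}).\tag{6}$$

**Part 1.** The set $X_I$ is the union of the hyperplanes $c^\perp$ with $c\ge0$ and $c\ne0$. So $Y_w$ is a union of subspaces of dimension $d\ge2$. On each such subspace, the values of $\rho$ form an interval containing $0$. Thus the compact set (6) is an interval $[0,R_w]$.

The unions of the faces $F_w\ni x$ with $|w|=m$ form a neighbourhood base at $x$ in $F$. Hence the cluster set at $x$ is $[0,R(x)]$, where $R(x)$ is the maximum of $\lim_mR_{\omega|m}$ over the addresses $v\omega$ of $x$ with $\omega\in I^{\mathbb N}$.

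**Part 2.** Define $g(w)\in\mathbb R^I$ by
$$g(w)_i=\langle u_h,T_{vw}b_i\rangle=(n+2)^{|vw|}\Big(h(\psi_{vw}p_i)-\frac1n\sum_{k\in S}h(\psi_{vw}p_k)\Big).$$
Then $\langle u_h,L_wa\rangle=g(w)\cdot a$, and (1) gives
$$g(wk)_k=n\,g(w)_k,\qquad g(wk)_j=g(w)_j-g(w)_k\quad(j\ne k).\tag{7}$$
The function $h$ is constant on $F$ exactly when every $g(w)$ is a constant vector. By (7), this happens exactly when $g(\emptyset)=0$. So here $g(\emptyset)\ne0$.

Suppose $R(x)=0$, and let $v\omega$ be an address of $x$ with $\omega\in I^{\mathbb N}$. Each of the decreasing closed sets $Y_{\omega|m}$ contains a hyperplane of $W$. By compactness of the Grassmannian, so does their intersection. The function $\rho$ vanishes on this hyperplane, which must therefore be $W\cap u_h^\perp$. Applying $L_{\omega|m}^{-1}$, we get
$$g(\omega|m)^\perp\subset X_I\qquad\text{for all }m\ge0.$$
A vector with a positive entry and a negative entry is orthogonal to some strictly positive vector. So no $g(\omega|m)$ has entries of both signs. The case $m=0$ proves the second assertion of part 2.

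For the first assertion we may assume $g(\emptyset)\ge0$, replacing $h$ by $-h$ if necessary. If $g(w)\ge0$ is nonzero, then by (7) $g(wk)$ has a positive entry. Moreover, $g(wk)\ge0$ exactly when $g(w)_k$ is a smallest entry of $g(w)$. Thus $\omega$ must select a smallest entry at every step.

If this rule never meets a tie, it determines $\omega$ uniquely. Otherwise, let $w$ be the word at which the first tie occurs. For each permitted next letter $k$, the set $J_k$ of zero entries of $g(wk)$ is a nonempty proper subset of $I$. From then on only letters of $J_k$ are permitted, and they leave the vector unchanged. Hence $x\in\bigcup_k\psi_{vwk}(K^{J_k})$, as required.

**Part 3.** The map $M_k^{-1}$ replaces $a_k$ by $\frac1n\sum_{j\in I}a_j$. If $w$ lists each letter of $I$ once, then all entries of $M_w^{-1}$ are therefore positive. Let $c>0$ be its left Perron eigenvector. By the Perron–Frobenius theorem, if $c\cdot a\ne0$ then $M_w^{-l}a$ is strictly positive or strictly negative for large $l$. Consequently
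$$\bigcap_lM_w^lX_I\subset c^\perp .$$
The vectors $T_vb_i$, $i\in I$, are linearly independent, so there is a harmonic $h$ with $g(\emptyset)=c$. It is nonconstant on $F$, and $\rho$ vanishes on $\bigcap_lY_{w^l}\setminus\{0\}$. By compactness, $R_{w^l}\to0$. The point $x$ with address $vw^\infty$ has no other address, so $R(x)=0$. $\square$

## 6. Proof of Theorem C

We compare $f$ with its harmonic replacements on nested cells. This idea comes from Teplyaev's construction of gradients [Te], extended to all $N$ in [BFMRS]. That gradient can fail to exist at vertices even when $\Delta f$ is continuous, so we work with normal derivatives instead.

Put $\sigma=n^{1/q}$. Then $1\le\sigma\le\sqrt n<\kappa$, so exponents $\gamma$ as in part 1 exist. The exponent $\gamma_N$ is among them exactly when $\sigma<\kappa-1$, which is the stated condition on $q$. Define
$$f_w=(n+2)^{|w|}f\circ\psi_w,\qquad U_w=u_{f_w}\in H .$$
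For harmonic $f$ we have $U_w=T_w^{\mathsf T}u_f$.

### Normal derivatives

**Lemma 4.** *The following hold for $|w|=m$, with constants depending only on $f$, $q$ and $N$.*

1. *$U_{wk}=T_kU_w+O(\sigma^m)$.*
2. *$\nu_f(K_w)=c_m\big(|U_w|^2+O(\sigma^{2m})\big)$.*
3. *The limit $\partial_if(w)=\lim_{l\to\infty}n^{-l}\langle U_{wi^l},b_i\rangle$ exists and equals $\langle U_w,b_i\rangle+O(\sigma^m)$.*
4. *$\partial_if(wi)=n\,\partial_if(w)$, and $\partial_jf(wi)=-\partial_if(wj)$ for $i\ne j$.*

*Proof.* Hölder's inequality gives
$$\int_{K_w}|\Delta f|\,d\mu\le n^{-m}\sigma^m\|\Delta f\|_q.\tag{8}$$
Write $f_w=h+\varphi$ with $h$ harmonic and $\varphi\in\mathcal F_0$. Let $\tilde\varphi$ be $\varphi\circ\psi_w^{-1}$ on $K_w$ and zero elsewhere. By (P1), (P2) and (8),
$$\mathcal E(\varphi,\varphi)=\mathcal E(f_w,\varphi)=n^m\mathcal E(f,\tilde\varphi)\le C\sigma^m\|\varphi\|_\infty\le C'\sigma^m\mathcal E(\varphi,\varphi)^{1/2}.$$
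Thus $\mathcal E(\varphi,\varphi)=O(\sigma^{2m})$ and $\|\varphi\|_\infty=O(\sigma^m)$. Assertions 1 and 2 follow, because
$$U_{wk}=T_kU_w+(n+2)u_{\varphi\circ\psi_k},\qquad \mathcal E(f_w,f_w)=n|U_w|^2+\mathcal E(\varphi,\varphi).$$

By assertion 1 and equation (1), consecutive terms of the sequence in assertion 3 differ by $O(\sigma^m(\sigma/n)^l)$. This proves assertion 3, and the first identity in assertion 4 is then immediate.

For the second identity, put $m'=m+l+1$. Test against the function that is harmonic on each cell of level $m'$, equals $1$ at $\psi_{wi}(p_j)$, and vanishes at all other corners of those cells. It is supported on $K_{wij^l}\cup K_{wji^l}$. By (P1), (P2) and (8),
$$\langle U_{wij^l},b_j\rangle+\langle U_{wji^l},b_i\rangle=O(\sigma^{m'}).$$
Divide by $n^l$ and let $l\to\infty$. $\square$

### Proof of part 1

Fix an edge $E=\psi_v(K^{\{i,j\}})$. Constants may now also depend on $E$ and $\gamma$. Let $w$ range over words in $\{i,j\}$ and write $m=|w|$. Use (4) with $t=n$. By Lemma 1,
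$$\alpha_w\asymp\beta_w\asymp\phi_w,\qquad \phi_w\ge\kappa^{m-k}\phi_{w|k}\ge\kappa^m\quad(0\le k\le m).\tag{9}$$

**A Hölder function on $E$.** Put $y_w=\partial_if(vw)$ and $z_w=-\partial_jf(vw)$. Lemma 4 and (1) give
$$y_{wi}=ny_w,\qquad z_{wj}=nz_w,\qquad z_{wi}=y_{wj}=y_w+z_w+\epsilon_w,\qquad \epsilon_w=O(\sigma^m).$$
Comparing with (4), we see that
$$s_f(\psi_{vw}p_i)=y_w/\alpha_w,\qquad s_f(\psi_{vw}p_j)=z_w/\beta_w$$
consistently defines a function on the dyadic points of $E$. Its increment over the dyadic subedge indexed by $w$ is $D_w/(\alpha_w\beta_w)$, where $D_w=\alpha_wz_w-\beta_wy_w$. Direct calculation gives
$$D_{wi}=nD_w+n\alpha_w\epsilon_w,\qquad D_{wj}=nD_w-n\beta_w\epsilon_w .$$
Hence
$$|D_w|\le Cn^m+C\sum_{k<m}n^{m-k}\sigma^k\phi_{w|k}.$$
Put $\tau=n/\kappa^2=2^{-\gamma_N}$. The assumptions on $\gamma$ say that $\tau\le2^{-\gamma}$ and $\sigma/\kappa<2^{-\gamma}$. By (9),
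$$\frac{|D_w|}{\alpha_w\beta_w}\le C\tau^m+C\sum_{k<m}\tau^{m-k}(\sigma/\kappa)^k\le C'2^{-\gamma m}.$$
By the usual dyadic chaining argument, $s_f$ extends to a $\gamma$-Hölder function on $E$. It depends linearly on $f$.

In particular, there is a $\gamma$-Hölder map $\zeta:E\to H$ with $s_h=\langle u_h,\zeta\rangle$ for all harmonic $h$. Its values at dyadic points are $T_{vw}b_i/\alpha_w$ and $-T_{vw}b_j/\beta_w$. As in Step 1 of Proposition 2, these lie on the segment $[T_vb_i,-T_vb_j]$, which avoids $0$. Therefore
$$\theta_f=s_f/|\zeta|$$
is $\gamma$-Hölder on $E$.

**Identification of the trace.** Let $x\in E$ have address $v\omega$ with $\omega\in\{i,j\}^{\mathbb N}$, and take $w=\omega|m$ with $m\to\infty$. Let $\eta_w\in\operatorname{span}(b_i,b_j)$ be the vector with $\langle\eta_w,b_i\rangle=\alpha_w$ and $\langle\eta_w,b_j\rangle=-\beta_w$. Then $|\eta_w|\asymp\phi_w\ge\kappa^m$.

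By Lemma 4(3) and the continuity of $s_f$,
$$\langle U_{vw},b_k\rangle=s_f(x)\langle\eta_w,b_k\rangle+o(\phi_w)\qquad(k=i,j).$$
The symmetric maps $T_i$ and $T_j$ fix $\{b_i,b_j\}^\perp$ pointwise. By Lemma 4(1), the component of $U_{vw}$ in that subspace is therefore $O((m+1)\sigma^m)=o(\phi_w)$. Thus $U_{vw}=s_f(x)\eta_w+o(|\eta_w|)$, and Lemma 4(2) gives
$$\nu_f(K_{vw})=c_{|vw|}|\eta_w|^2\big(s_f(x)^2+o(1)\big).$$
Applying this to $h_1,\dots,h_n$ and summing gives
$$\nu(K_{vw})=c_{|vw|}|\eta_w|^2\big(|\zeta(x)|^2+o(1)\big).$$
So the ratio converges to $\theta_f(x)^2$. The two addresses of any vertex run along one common edge, so they give the same limit. Hence $\delta_f$ exists and equals $\theta_f^2$ on $E$. This proves part 1. $\square$

Evaluating at an endpoint of an edge, we also get, for every word $w$ and every $i\in S$,
$$\delta_f(\psi_wp_i)=\frac{\partial_if(w)^2}{|T_wb_i|^2}.\tag{10}$$

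### Proof of part 2

Fix a cell $K_v$. Let $\mathcal R\subset[0,\infty)$ be the set of values of $\delta_f$ on the edges contained in $K_v$.

*The set $\mathcal R$ is an interval containing $0$.* Any two points on these edges are joined by a path through finitely many of them, and $\delta_f$ is continuous on each edge. So $\mathcal R$ is an interval. Since $n\ge3$, there are $i\ne j$ with $\partial_if(v)\,\partial_jf(v)\ge0$. On the corresponding edge, $s_f$ runs continuously from $\partial_if(v)$ to $-\partial_jf(v)$, so it has a zero.

*The set $\mathcal R$ lies in the essential range.* Let $x$ be a point of an edge in $K_v$, and put $\theta=\theta_f(x)$. Choose a harmonic $h$ with $u_h=\zeta(x)/|\zeta(x)|$. Then $\theta_h(x)=1$ and $\theta_{f-\theta h}(x)=0$. Both $\Gamma(f-\theta h)$ and $1-\Gamma(h)$ are nonnegative. By part 1, their averages tend to $0$ over the subcells of $K_v$ that shrink to $x$. So for every $\varepsilon>0$, both are less than $\varepsilon$ on a common subset of $K_v$ of positive measure. By (P3), a.e. on that subset,
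$$\big|\sqrt{\Gamma(f)}-|\theta|\big|\le\sqrt\varepsilon+|\theta|\varepsilon .$$
Hence $\delta_f(x)=\theta^2$ is in the essential range.

*If $R=\sup\mathcal R$ is finite, then $\Gamma(f)\le R$ a.e. on $K_v$.* Let $K_w\subset K_v$ with $|w|=m$. By (10) and Lemma 4(3),
$$|U_w|=\Big(\sum_i\langle U_w,b_i\rangle^2\Big)^{1/2}\le\sqrt R\,\|T_w\|+O(\sigma^m).$$
By (2) and Lemma 4(2), for every $\varepsilon>0$,
$$\nu_f(K_w)\le(R+\varepsilon)\nu(K_w)+C_\varepsilon c_m\sigma^{2m}.$$
Sum this over the level-$m$ cells in a fixed subcell $K'$ of $K_v$. The total error is at most $2nC_\varepsilon(\sigma^2/(n+2))^m$, which tends to $0$ because $\sigma^2\le n$. Letting $m\to\infty$ and then $\varepsilon\to0$ gives $\nu_f(K')\le R\,\nu(K')$. Martingale convergence now gives $\Gamma(f)\le R$ a.e. on $K_v$.

The essential range is closed, so it equals $\overline{\mathcal R}$. $\square$

### Proof of part 3

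Let $\hat K$ be the Borel set of points $x$ such that
$$\inf_{O\ni x,\ O\text{ open}}\ \operatorname*{ess\,sup}_O\Gamma(f)>0 .$$
For each $\varepsilon>0$, its complement is covered by countably many open sets on which $\Gamma(f)\le\varepsilon$ a.e. Hence $\nu_f(K\setminus\hat K)=0$.

Suppose a version of $\Gamma(f)$ is continuous at $x$. By part 2, $0$ is in its essential range on every neighbourhood of $x$, so its value at $x$ is $0$. Continuity then gives $x\notin\hat K$. Finally, if $f$ is nonconstant then $\nu_f\ne0$, so $\hat K$ is nonempty. $\square$

## References

[BFMRS] L. Brown, G. Ferrer, G. Mograby, L. G. Rogers, K. Sangam, *Harmonic gradients on higher dimensional Sierpiński gaskets*, arXiv:1908.10539.

[BHS] R. Bell, C.-W. Ho, R. S. Strichartz, *Energy measures of harmonic functions on the Sierpiński gasket*, Indiana Univ. Math. J. 63 (2014), 831–868.

[H] M. Hino, *Energy measures and indices of Dirichlet forms, with applications to derivatives on some fractals*, Proc. London Math. Soc. (3) 100 (2010), 269–302.

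[HIN] M. Hino, K. Inui, K. Nitta, *Pointwise regularity and irregularity of energy densities on $N$-dimensional Sierpinski gaskets*, arXiv:2602.06642.

[Ki] J. Kigami, *Analysis on Fractals*, Cambridge Tracts in Mathematics 143, Cambridge University Press, 2001.

[Ku] S. Kusuoka, *Dirichlet forms on fractals and products of random matrices*, Publ. Res. Inst. Math. Sci. 25 (1989), 659–680.

[Te] A. Teplyaev, *Gradients on fractals*, J. Funct. Anal. 174 (2000), 128–154.

[Ts] K. Tsougkas, *$L^p$-integrability of Radon–Nikodym densities between harmonic energy measures on the Sierpiński gasket*, arXiv:2607.22784.
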